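# The modal μ-calculus on flat counter systems is 2EXPSPACE-complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** Demri, Dhar and Sangnier proved that the linear-time μ-calculus is decidable on flat counter systems, and that the configurations satisfying a formula form an effectively Presburger-definable set. We extend both results to the full modal μ-calculus and prove that its model-checking problem is 2EXPSPACE-complete. The upper bound allows affine updates with the finite monoid property. The lower bound holds for one fixed formula on flat vector addition systems with states of fixed dimension. We also prove that their PSPACE upper bound for extended temporal logic is tight.

## 1. Known and new results

A counter system is *flat* if each control state lies on at most one simple cycle. The best previous results on model checking such systems are the following.

* **Linear time.** For systems whose updates are translations, Demri, Dhar and Sangnier [3] proved PSPACE-completeness for the linear μ-calculus, first-order logic and alternating Büchi automata. They also showed that the satisfying initial configurations are effectively Presburger-definable. For extended temporal logic (ETL) they proved membership in PSPACE, without a matching lower bound. Past LTL is NP-complete [4].
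* **Affine updates.** For flat affine systems with the finite monoid property, Iosif and Sangnier [15] proved that Past LTL is $\Sigma_2^P$-complete and first-order logic is PSPACE-complete.
* **Branching time.** Demri, Finkel, Goranko and van Drimmelen [6] proved that CTL\* is decidable on the larger class of *admissible* systems. For translations, CTL\* model checking has the same complexity as Presburger arithmetic [5]. That theory is complete for doubly exponential alternating time with linearly many alternations [1].

The modal μ-calculus is strictly more expressive than these logics. It is decidable for systems with one counter [18]. Its decidability on flat counter systems is posed as an open problem in the long-version text included in the arXiv source of [3], which notes that the linear-time method does not apply. I know of no later solution.

We prove three theorems. The classes of systems are defined in Section 2.

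**Theorem 1.** Model checking the modal μ-calculus with counter constraints on flat counter systems is 2EXPSPACE-complete. More precisely:

* (a) The problem is in 2EXPSPACE for flat affine systems with the finite monoid property.
* (b) There are a fixed dimension $d_0$ and a fixed formula $\varphi_0$, with no counter constraints and no greatest fixed points, such that checking $\varphi_0$ is 2EXPSPACE-hard on flat VASS with updates in $\{-1,0,1\}^{d_0}$.

Hence, unlike CTL\*, the modal μ-calculus has no polynomial-time reduction to Presburger arithmetic, unless that theory is itself 2EXPSPACE-complete.

**Theorem 2.** Given an admissible system, a state $q$ and a modal μ-calculus formula $\varphi$, one can compute a Presburger formula defining $\{v:(q,v)\models\varphi\}$. The same holds for sentences of monadic second-order logic (MSO) interpreted on the computation tree of $(q,v)$.

The existence of a run satisfying an ω-regular property is an MSO property of the computation tree. So Theorem 2 contains the decidability and definability results of [3].

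**Theorem 3.** ETL model checking is PSPACE-hard on a fixed flat Kripke structure with two states. By [3], it is therefore PSPACE-complete on flat Kripke structures and on flat counter systems.

**Method and credit.** We reduce a branching-time formula on one cycle to an ω-regular property of one word. We then show, with explicit bounds, that evaluating such a property along a line in $\mathbb Z^d$ preserves Presburger definability.

The size analysis is modelled on that of Ferrante and Rackoff [8] for Presburger arithmetic. Habermehl and Kuske [13] gave such an analysis for modulo-counting quantifiers. Krebs and Sreejith [16] used a related decomposition into intervals for monoid quantifiers. The lower bound combines the short multiplication formulas of Fischer and Rabin [10] with the serializability of PSPACE [14]. The use of serializability in model checking is due to Göller and Lohrey [11].

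## 2. Definitions

Numbers are written in binary. We write $|v|$ for the maximum norm and $|a|_1$ for the sum norm. For input length $n$, *exponential* means $2^{n^{O(1)}}$ and *doubly exponential* means $2^{2^{n^{O(1)}}}$.

### Systems

A counter system of dimension $d\ge1$ has a finite set $Q$ of states, labelled with propositions, and finitely many transitions $(q,\alpha,f,q')$. Here $\alpha$ is an action name and $f$ is a partial function on $\mathbb Z^d$. If $f(v)$ is defined, the transition is *enabled* at the configuration $(q,v)$, and $(q',f(v))$ is an $\alpha$-successor of $(q,v)$.

In a flat system, call a transition *internal* if it lies on a cycle, and an *exit* otherwise. To each state on no cycle we add a self-loop that is never enabled. Then exactly one internal transition leaves each state. The *height* of $q$ is the largest number of exits on a control path from $q$. It is less than $|Q|$, is constant on each cycle, and decreases along exits.

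A *guard* is a Boolean combination of constraints $a\cdot x\ge c$ and $a\cdot x\equiv c\pmod m$. We use three classes of systems.

* In an **affine system**, each $f$ is an integer affine map $x\mapsto Px+b$ restricted to a guard. Added self-loops carry the identity map and the guard *false*. The *finite monoid property* says that the matrix of the composite map of each cycle has finitely many distinct powers. The systems of [3] have $P=I$ throughout, and nonnegativity of their counters can be written into the guards.
* A **VASS** is an affine system in which every transition has $P=I$ and guard $x+b\ge0$.
* An **admissible system** [6] is a flat system in which each $f$ is given by a Presburger formula. In addition, for each $q$, we are given a Presburger formula in $(v,k,v')$ saying that $k$ turns of the cycle lead from $(q,v)$ to $(q,v')$.

Flat affine systems with the finite monoid property are effectively admissible [2, 6, 9].

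### Formulas

The formulas are
$$\varphi::=p\mid\neg p\mid g\mid X\mid\varphi\vee\varphi\mid\varphi\wedge\varphi\mid\langle\alpha\rangle\varphi\mid[\alpha]\varphi\mid\mu X.\varphi\mid\nu X.\varphi ,$$
where $p$ is a proposition and $g$ is a guard. In Theorem 2, $g$ may be any Presburger formula. With a single action we write $\Diamond$ and $\Box$. Input formulas are closed and bind each variable once. The model-checking problem asks whether $c\models\varphi$, given a system, a configuration $c$ and a formula $\varphi$.

We use the standard evaluation game [7, 12]. Its positions are pairs $(c,\psi)$ with $\psi$ a subformula of $\varphi$.

* Eve moves at $\vee$ and $\langle\alpha\rangle$. Adam moves at $\wedge$ and $[\alpha]$. A player who cannot move loses.
* A fixed-point formula leads to its body, and a variable leads to its binder.
* At an atomic formula $p$, $\neg p$ or $g$, Eve wins iff it is true.
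* Eve wins an infinite play iff the outermost variable seen infinitely often is bound by $\nu$.

This is a parity game, so it is positionally determined. Define the *type*
$$\operatorname{tp}(c)=\{\psi:\text{Eve wins from }(c,\psi)\}.$$
Then $c\models\varphi$ iff $\varphi\in\operatorname{tp}(c)$.

## 3. From a cycle to a word

Fix $\varphi$. Introduce a flag $\mathrm{at}_\psi$ for each atomic subformula $\psi$, and flags $\mathrm{in}_\psi,\mathrm{out}_\psi$ for each modal subformula $\psi$. Let $\Gamma$ be the alphabet of all sets of flags. The *letter* $\lambda(c)\in\Gamma$ of a configuration $c$ contains:

* $\mathrm{at}_\psi$ iff $c\models\psi$;
* $\mathrm{in}_\psi$, for $\psi=\langle\alpha\rangle\chi$ or $[\alpha]\chi$, iff the internal transition is enabled at $c$ and has action $\alpha$;
* $\mathrm{out}_{\langle\alpha\rangle\chi}$ iff some $\alpha$-successor $c'$ of $c$ through an exit has $\chi\in\operatorname{tp}(c')$;
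* $\mathrm{out}_{[\alpha]\chi}$ iff every $\alpha$-successor $c'$ of $c$ through an exit has $\chi\in\operatorname{tp}(c')$.

For $w=w_0w_1\cdots\in\Gamma^\omega$, define a parity game $\mathcal G(w)$ on positions $(i,\psi)$ with $i\in\mathbb N$. Boolean moves, fixed-point moves and infinite plays are treated as before. At an atomic $\psi$, Eve wins iff $\mathrm{at}_\psi\in w_i$. At $\psi=\langle\alpha\rangle\chi$ or $[\alpha]\chi$, the owner of the position has two options:

* *stop*, in which case Eve wins iff $\mathrm{out}_\psi\in w_i$;
* move to $(i+1,\chi)$, provided that $\mathrm{in}_\psi\in w_i$.

Put $F(w)=\{\psi:\text{Eve wins }\mathcal G(w)\text{ from }(0,\psi)\}$. The map $F$ depends only on $\varphi$.

**Lemma 4.** Let $c=c_0,c_1,\ldots$ be the maximal, finite or infinite, run from $c$ that uses only internal transitions. If $w_i=\lambda(c_i)$ whenever $c_i$ exists, then $\operatorname{tp}(c)=F(w)$.

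*Proof.* Suppose a player $\Pi$ wins the evaluation game from $(c,\psi)$ with strategy $\sigma$. In $\mathcal G(w)$, let $\Pi$ copy $\sigma$, identifying $(i,\chi)$ with $(c_i,\chi)$, and stop when $\sigma$ takes an exit. The in-flags ensure that index $i$ is reached only if $c_i$ exists. Every position reached is winning for $\Pi$ in the evaluation game.

If $\Pi$ stops, the exit chosen by $\sigma$ leads to a position won by $\Pi$, so the out-flag favours $\Pi$. If the opponent stops, then all of the opponent's moves, including all exits, lead to positions won by $\Pi$. Again the out-flag favours $\Pi$. Every other play corresponds to a play consistent with $\sigma$.

So $\Pi$ wins $\mathcal G(w)$ from $(0,\psi)$. The lemma follows by determinacy. ∎

Say that a function $H$ on $\Gamma^\omega$ has *exponent* $e\ge1$ if $H(xu^ey)=H(xu^{2e}y)$ for all $x,u\in\Gamma^*$ and $y\in\Gamma^\omega$. Then a factor $u^m$ can be replaced by $u^{m'}$ without changing $H$ whenever $m,m'\ge e$ and $m\equiv m'\pmod e$.

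**Lemma 5.** For each subformula $\psi$, one can construct in exponential time a Büchi automaton for $\{w:\psi\in F(w)\}$ with at most $N=2^{|\varphi|^{O(1)}}$ states. The map $F$ has exponent $e=(2^N)!$.

*Proof.* This is the usual construction; compare [20]. A positional strategy for Eve can be written on $w$ by annotating each letter with a legal move for each of her subformulas.

A Büchi automaton with polynomially many states recognises the annotated words on which Eve loses some play from $(0,\psi)$ that follows the annotation. It guesses the play, storing the subformula with which the play enters each index. A losing play that ends at an index, or stays there forever, is detected from the annotated letter at that index. For a play that visits every index, the automaton guesses a priority favourable to Adam. It checks that this priority recurs and that eventually no more significant priority occurs.

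Complement this automaton, at singly exponential cost [19], and project away the annotations. By positional determinacy, the result recognises the required language.

In an automaton with $N$ states, consider the set of states reached after $xu^m$. As a function of $m$, it is periodic from $m=2^N$ on, with period at most $2^N$. So it is the same for $m=e$ and $m=2e$. This set and $y$ determine whether $xu^my$ is accepted. ∎

## 4. Regular properties along a line

For integers $A,M\ge1$ and $v,w\in\mathbb Z^d$, write $v\sim_{A,M}w$ if both of the following hold:

1. $v\equiv w\pmod M$ coordinatewise.
2. For every $a\in\mathbb Z^d$ with $|a|_1\le A$, the numbers $a\cdot v$ and $a\cdot w$ are equal, or both greater than $M$, or both less than $-M$.

Condition 2 says that $v$ and $w$ satisfy the same inequalities $a\cdot x\ge c$ with $|a|_1\le A$ and $-M\le c\le M+1$. Call a function on $\mathbb Z^d$ *$(A,M)$-invariant* if it is constant on each class of $\sim_{A,M}$. Three facts are immediate.

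* There are finitely many classes, and each is defined by a guard.
* A guard is $(A,M)$-invariant if $A$ bounds the sum norms of its coefficient vectors, and $M$ bounds the absolute values of its constants and is a multiple of its moduli.
* If $A\le A'$ and $M\mid M'$, then $\sim_{A',M'}$ refines $\sim_{A,M}$.

For $f(x)=Px+b$, let $\|f\|$ be the maximum of $1$, $|b|$ and the sum norms of the rows of $P$. Note that $\|f\circ f'\|\le2\|f\|\|f'\|$. For given integers $D,e\ge1$, define
$$\mathrm{Pre}(A,M)=(AD,\;2ADM),$$
$$\mathrm{Line}(A,M)=\bigl(2A^2D,\;5(AD)^2\,(AD)!\,eM\bigr).$$

**Lemma 6.** If $\beta$ is $(A,M)$-invariant and $\|f\|\le D$, then $\beta\circ f$ is $\mathrm{Pre}(A,M)$-invariant.

*Proof.* The map $f$ preserves congruence modulo $M$. For $|a|_1\le A$ we have $a\cdot f(x)=(P^{\mathsf T}a)\cdot x+a\cdot b$, where $|P^{\mathsf T}a|_1\le AD$ and $|a\cdot b|\le AD$. Condition 2 follows because $2ADM-AD\ge M$. ∎

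The next lemma is the main step. The new bound on coefficients depends on neither $M$ nor $e$. This is what keeps the bounds elementary when the lemma is iterated.

**Lemma 7.** Let $\beta:\mathbb Z^d\to\Gamma^+$ be $(A,M)$-invariant, let $\delta\in\mathbb Z^d$ satisfy $|\delta|\le D$, and let $H$ have exponent $e$.

* (a) The sequence $i\mapsto\beta(v+i\delta)$ has period $M$ from index $A|v|+M+1$ on.
* (b) The function $v\mapsto H\bigl(\beta(v)\beta(v+\delta)\beta(v+2\delta)\cdots\bigr)$ is $\mathrm{Line}(A,M)$-invariant.

*Proof.* Put $S=AD$ and $K=eM$. Then $\mathrm{Line}(A,M)=(A',M')$, where $A'=2AS$ and $M'=5S^2\,S!\,K$.

A *wall* is a triple $h=(a,c,s)$ with $|a|_1\le A$, $-M\le c\le M+1$ and $s=a\cdot\delta>0$. Thus $1\le s\le S$. Define
$$\tau_h(x)=\frac{c-a\cdot x}{s},\qquad t_h(x)=\lceil\tau_h(x)\rceil .$$
Then $a\cdot(x+i\delta)\ge c$ holds iff $i\ge t_h(x)$.

An inequality with $a\cdot\delta=0$ has constant truth value along the line. One with $a\cdot\delta<0$ is the negation of the wall inequality $-a\cdot x\ge1-c$. So, for fixed $x$, the $\sim_{A,M}$-class of $x+i\delta$ depends only on $i\bmod M$ and on which walls satisfy $i\ge t_h(x)$. Since $t_h(v)\le A|v|+M+1$, this proves (a).

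For (b), add a dummy wall $(0,0,1)$, for which $\tau_h=t_h=0$. Let $v\sim_{A',M'}w$.

*Claim 1. For every wall, $t_h(w)-t_h(v)=\tau_h(w)-\tau_h(v)$, and this number is a multiple of $K$.*

Indeed, $\tau_h(w)-\tau_h(v)=a\cdot(v-w)/s$, and $Ks$ divides $M'$, which divides each coordinate of $v-w$.

*Claim 2. For any walls $h,h'$, the integers $t_h(v)-t_{h'}(v)$ and $t_h(w)-t_{h'}(w)$ are equal, or both at least $K$, or both at most $-K$.*

Write $h=(a,c,s)$ and $h'=(a',c',s')$. Then
$$\tau_h(x)-\tau_{h'}(x)=\frac{b\cdot x+c''}{ss'},\qquad b=sa'-s'a,\quad c''=s'c-sc'.$$
Here $|b|_1\le A'$ and $|c''|\le4SM$. If $b\cdot v=b\cdot w$, the two integers are equal by Claim 1. If $b\cdot v$ and $b\cdot w$ both exceed $M'$, then at both points the fraction is at least $(M'-4SM)/S^2\ge K$. Since $K$ is an integer, the difference of the ceilings is also at least $K$. The remaining case is symmetric. This proves Claim 2.

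By Claim 2, the numbers $t_h(v)$ and the numbers $t_h(w)$ are ordered in the same way, including ties and comparisons with $0$. List their distinct nonnegative values as
$$0=i_0<\dots<i_k\qquad\text{and}\qquad 0=j_0<\dots<j_k ,$$
and put $i_{k+1}=j_{k+1}=\infty$. By Claim 1, $i_r\equiv j_r\pmod K$ for $r\le k$.

Let $U_r$ be the concatenation of the blocks $\beta(v+i\delta)$ for $i_r\le i<i_{r+1}$. Let $V_r$ be the concatenation of the blocks $\beta(w+j\delta)$ for $j_r\le j<j_{r+1}$. All points contributing to $U_r$ or $V_r$ lie on the same side of every wall. They also agree on the inequalities with $a\cdot\delta=0$, because $v\sim_{A,M}w$. Moreover, $v+i_r\delta\equiv w+j_r\delta\pmod M$. Hence the two sequences of blocks are prefixes of one sequence with period $M$.

If $U_r$ and $V_r$ have equally many blocks, then $U_r=V_r$. This covers $r=k$. Otherwise, by Claims 1 and 2, their numbers of blocks are both at least $eM$ and are congruent modulo $eM$. Let $u$ consist of the first $M$ blocks. Then $U_r=u^mu'$ and $V_r=u^{m'}u'$ for some word $u'$, with $m,m'\ge e$ and $m\equiv m'\pmod e$.

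Replacing $U_r$ by $V_r$ for $r=0,\ldots,k-1$ in turn therefore leaves $H$ unchanged. ∎

## 5. The upper bound: proof of Theorem 1(a)

Let $n$ be the input length, and take $F$ and $e$ from Section 3. By Lemma 5, $\log e$ is at most doubly exponential.

### Each cycle follows a line

Put $r=(2d^2)!$. Let $P$ be a $d\times d$ integer matrix with finitely many powers. Its minimal polynomial divides some $x^k(x^p-1)$ and has degree at most $d$. It is therefore the product of a power $x^{k'}$, with $k'\le d$, and distinct cyclotomic polynomials of degree at most $d$. The $m$-th cyclotomic polynomial has degree at least $\sqrt{m/2}$, so only indices $m\le2d^2$ occur. Thus the minimal polynomial divides $x^r(x^r-1)$, and $P^{2r}=P^r$.

Let $q$ lie on a cycle of length $m_q$. Follow $j$ internal transitions from $q$, ignoring their guards. Call the state reached $q_j$ and the composite affine map $f_{q,j}$.

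The map $G_q=f_{q,rm_q}$ has the form $x\mapsto Ex+b$ with $E^2=E$. Put $\delta_q=Eb$. Then $G_q^2(v)=G_q(v)+\delta_q$ and $E\delta_q=\delta_q$, so
$$G_q^{i+1}(v)=G_q(v)+i\delta_q\qquad(i\ge0).$$
Let $\beta_q(v)$ be the word formed by the letters $\lambda(q_j,f_{q,j}(v))$ for $0\le j<rm_q$. With $v'=G_q(v)$, Lemma 4 gives
$$\operatorname{tp}(q,v)=F\bigl(\beta_q(v)\;\beta_q(v')\,\beta_q(v'+\delta_q)\,\beta_q(v'+2\delta_q)\cdots\bigr).\tag{1}$$

Let $D$ bound the norms of all updates, of all $f_{q,j}$ with $j\le rm_q$, and of all $\delta_q$. Since $rm_q$ is at most exponential, we can take $\log D$ at most exponential.

### Invariance of types

Choose $A_0,M_0$ with polynomially many bits such that all guards of the system and of $\varphi$ are $(A_0,M_0)$-invariant. Define
$$(A_{h+1},M_{h+1})=\mathrm{Pre}\bigl(\mathrm{Line}(\mathrm{Pre}^2(A_h,M_h))\bigr).$$

**Lemma 8.** If $q$ has height at most $h$, then $\beta_q$ and $\operatorname{tp}(q,\cdot)$ are $(A_{h+1},M_{h+1})$-invariant.

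*Proof.* We use induction on $h$. The type functions at the targets of exits from the cycle of $q$ are $(A_h,M_h)$-invariant. This is the induction hypothesis if $h>0$, and there are no exits if $h=0$.

A letter is determined by its state, by guards, and by these type functions composed with exit updates. By Lemma 6, each $\lambda(q_j,\cdot)$ is $\mathrm{Pre}(A_h,M_h)$-invariant. By Lemma 6 again, $\beta_q$ is $\mathrm{Pre}^2(A_h,M_h)$-invariant.

In particular, on each class of $\sim_{A_{h+1},M_{h+1}}$, the first block in (1) is a fixed word $x$. The function $H(y)=F(xy)$ has exponent $e$. Apply Lemma 7(b) to $H$, $\beta_q$ and $\delta_q$, and then Lemma 6 to $G_q$. This shows that (1) is constant on the class. ∎

The recurrence gives
$$A_{h+1}=2A_h^2D^6,\qquad \log M_{h+1}\le\log M_h+\log e+O(A_{h+1}\log A_{h+1}).$$
Hence $\log A_h\le2^h(\log A_0+1+6\log D)$. Put $A=A_{|Q|}$ and $M=M_{|Q|}$. Then $\log A$ is at most exponential and $\log M$ is at most doubly exponential. Both numbers can be computed in doubly exponential space, and every $\beta_q$ is $(A,M)$-invariant.

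### The algorithm

We compute $\operatorname{tp}(q,v)$ recursively. Put $v'=G_q(v)$ and $T=A|v'|+M+1$. By Lemma 7(a), the word in (1) equals $xz^\omega$, where $x$ consists of its first $T+1$ blocks and $z$ of the next $M$ blocks.

Generate the letters of $x$ and $z$ one at a time, without storing them. Each letter needs the types of the exit successors of one configuration. Compute these by recursive calls, reusing space.

For each automaton of Lemma 5, maintain the set of reachable states while reading $x$. While reading $z$, maintain for each pair of states whether a run connects them, and whether some such run visits an accepting state. A graph search on these data decides whether $xz^\omega$ is accepted. This yields $\operatorname{tp}(q,v)$, and the automaton data take exponential space.

Every vector $v''$ used in this call is obtained from $v$, or from some $v'+i\delta_q$ with $i<T+M$, by at most two maps of norm at most $D$. Therefore
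$$|v''|+1\le(2AMD)^{O(1)}(|v|+1).$$
Each recursive call lowers the height, so the recursion depth is at most $|Q|$. All counter values and loop indices thus have $O(n+|Q|\log(2AMD))$ bits. The total space is doubly exponential. ∎

## 6. Global model checking: proof of Theorem 2

We show by induction on the height of $q$ that the level sets of $\operatorname{tp}(q,\cdot)$ are effectively Presburger-definable.

Define $\gamma:\mathbb Z^{d+1}\to\Gamma$ as follows. If $i\ge0$ and $i$ enabled internal steps lead from $(q,v)$ to a configuration $c$, put $\gamma(v,i)=\lambda(c)$. Otherwise put $\gamma(v,i)=\emptyset$. By Lemma 4,
$$\operatorname{tp}(q,v)=F\bigl(\gamma(v,0)\gamma(v,1)\cdots\bigr).$$

A sequence of internal steps consists of some complete turns and one partial turn. So admissibility and the induction hypothesis give Presburger formulas for the level sets of $\gamma$. By quantifier elimination, $\gamma$ is $(A,M)$-invariant for some computable $A$ and $M$.

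Apply Lemma 7 in dimension $d+1$ with $\delta=(0,\ldots,0,1)$. Part (a), together with Lemma 5, makes $\operatorname{tp}(q,v)$ computable for each $v$. Part (b) shows that $\operatorname{tp}(q,\cdot)$ is $(A',M')$-invariant for computable $A'$ and $M'$.

Using the decidability of Presburger arithmetic, list the nonempty classes of $\sim_{A',M'}$ and compute the type at one point of each. Every level set is then an explicit finite union of classes. This completes the induction and proves the statement for the μ-calculus.

For MSO, give each transition its own action name. The computation tree has one successor relation per transition, and unary predicates for the propositions and counter constraints in the sentence. Complete it to a full tree with dummy nodes.

On full trees, MSO sentences translate effectively into parity tree automata, and these translate into μ-calculus formulas [7, 12]. In the second translation, write "send state $s$ in direction $t$" as $[t]X_s$ if $s$ accepts the all-dummy tree, and as $\langle t\rangle X_s$ otherwise. The resulting formula holds at a configuration iff its computation tree satisfies the sentence. ∎

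## 7. The lower bound: proof of Theorem 1(b)

We first express a computation in doubly exponential space as the membership of a Presburger-definable word in a fixed regular language. A flat VASS will generate this word, and the fixed formula will read it. We use two published results.

**Serializability** ([14]; see also [11]). For each $L\in\mathrm{PSPACE}$ there are a regular language $\mathcal R\subseteq\{0,1\}^*$, a polynomial $p$ and a polynomial-time function $f$ with values in $\{0,1\}$ such that, for all inputs $y$ of length $m$,
$$y\in L\iff f(y,0)\,f(y,1)\cdots f(y,2^{p(m)}-1)\in\mathcal R .$$

**Nair's bound** [17]. For $m\ge9$ we have $\operatorname{lcm}(1,\ldots,m)\ge2^m$.

### 7.1 Positive formulas as flat VASS

A *positive formula* is interpreted over $\mathbb N$. It is built from atoms $x=0$, $x=1$ and $x+y=z$, using $\wedge$, $\vee$, $\exists x$ and $\forall x\le y$. The variables within one atom, or within one bounded quantifier, must be distinct. Variable names may be reused.

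We use the following abbreviations.

* $x=y$ stands for $\exists u\,(u=0\wedge x+u=y)$.
* Any fixed quantifier-free formula over $0,1,+,<$ has a fixed positive equivalent. To obtain it, remove negations by trichotomy, replace inequalities by equations with slack variables, and name the subterms.
* If $\theta$ has free variables $\bar x$, then $\theta(\bar t)$ stands for $\exists\bar u\,(\bar u=\bar t\wedge\exists\bar x\,(\bar x=\bar u\wedge\theta))$, with spare variables $\bar u$.

States labelled $\mathit{eve}$ belong to Eve, and the others belong to Adam. The formula
$$\mathrm{Win}=\mu X.\bigl((\mathit{eve}\wedge\Diamond X)\vee(\neg\mathit{eve}\wedge\Box X)\bigr)$$
says that Eve can force the play to reach a configuration where it is Adam's turn and he cannot move.

**Lemma 9.** From a positive formula $\theta$ one can construct in polynomial time a flat VASS, with one counter per variable name and update entries in $\{-1,0,1\}$, and a state $q_\theta$, such that for all nonnegative $v$,
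$$(q_\theta,v)\models\mathrm{Win}\iff v\models\theta .$$

*Proof.* We use induction on $\theta$. Transitions leave the counters unchanged unless stated otherwise.

* **$x=0$.** Use an Adam state whose only transition decrements $x$ and enters an Eve state with no transitions.
* **$x=1$.** Use an Eve state whose only transition decrements $x$ and enters $q_{x=0}$.
* **$\theta_1\vee\theta_2$ and $\theta_1\wedge\theta_2$.** Use an Eve state or an Adam state, respectively, with transitions to $q_{\theta_1}$ and $q_{\theta_2}$.
* **$x+y=z$.** Use two consecutive Eve states followed by $q_{x=0\wedge y=0\wedge z=0}$. The first has a self-loop decrementing $x$ and $z$. The second has a self-loop decrementing $y$ and $z$. Eve can empty all three counters iff $x+y=z$.
* **$\exists x\,\theta'$.** Use two consecutive Eve states followed by $q_{\theta'}$. Their self-loops decrement and increment $x$, respectively. Eve can choose any value of $x$, and she loses if she loops forever.
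* **$\forall x\le y\;\theta'$.** Let Eve choose $x$ as in the previous case. Adam then moves either to $q_{x=y}$ or to an Adam state that has a self-loop decrementing $x$ and a transition to $q_{\theta'}$. Eve must choose $x=y$. Adam can then choose any value at most $y$, and he cannot loop forever.

All cycles are self-loops, with at most one at each state. So the VASS is flat. ∎

### 7.2 Short formulas for multiplication

Put $B_k=2^{2^k}$ and $\Lambda_k=\operatorname{lcm}(1,\ldots,B_k)$. For $k\ge2$, Nair's bound and $\Lambda_k\le B_k!$ give
$$2^{B_k}\le\Lambda_k\le2^{B_k^2}.\tag{2}$$
The next lemma is a positive version of the Fischer–Rabin construction [10].

**Lemma 10.** One can construct, in time polynomial in $k$, positive formulas over a fixed finite set of variable names such that
$$\mathrm{Mult}_k(x,y,z)\iff z=xy\ \text{ and }\ (x+1)y<\Lambda_k,$$
$$\mathrm{Max}_k(z)\iff z=\Lambda_k-1 .$$

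*Proof.* We first construct $\mathrm{Prod}_k(b,x,y,z)$, which expresses $b=B_k$, $x\le b$ and $z=xy$. For $k=0$ we have $b=2$, and we list the cases $x=0,1,2$.

The formula $\mathrm{Prod}_{k+1}(b,x,y,z)$ says that there exist $c,u,r,s,t,t',t''$ such that $x\le b$, $x=s+r$, $z=t'+t''$, and $\mathrm{Prod}_k$ holds of the five tuples
$$(c,c,c,b),\quad(c,u,c,s),\quad(c,u,y,t),\quad(c,c,t,t'),\quad(c,r,y,t'').$$
These conditions imply $c=B_k$, $b=c^2$, $x=uc+r$ and $z=cuy+ry=xy$. Conversely, every $x\le c^2$ can be written as $uc+r$ with $u,r\le c$.

We rewrite this so that $\mathrm{Prod}_k$ occurs only once. Copy $b,y$ into variables $b',y'$ and use the copies in the five tuples. Let a variable $\sigma$ hold the sum of all entries of the tuples. Then assert
$$\forall b,x,y,z\le\sigma\ \bigl((b,x,y,z)\text{ is none of the five tuples}\ \vee\ \mathrm{Prod}_k(b,x,y,z)\bigr).$$
Thus $\mathrm{Prod}_{k+1}$ is one copy of $\mathrm{Prod}_k$ inside a fixed context. So $\mathrm{Prod}_k$ has length $O(k)$ and uses a fixed set of variable names.

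Now define
$$\begin{aligned}
\mathrm{Rem}_k(x,m,r)&:=r<m\wedge\exists b,u,t\,\bigl(\mathrm{Prod}_k(b,m,u,t)\wedge x=t+r\bigr),\\
\mathrm{Small}_k(x)&:=\forall j\le x\,\bigl(j=0\vee\exists m,r\,(\mathrm{Rem}_k(j,m,r)\wedge r>0)\bigr),\\
\mathrm{Cong}_k(x,y,z)&:=\exists b\,\Bigl(\mathrm{Prod}_k(b,0,0,0)\wedge\forall m\le b\,\bigl(m=0\vee\exists r,t,s\,\\
&\qquad(\mathrm{Rem}_k(x,m,r)\wedge\mathrm{Prod}_k(b,r,y,t)\wedge\mathrm{Rem}_k(t,m,s)\wedge\mathrm{Rem}_k(z,m,s))\bigr)\Bigr).
\end{aligned}$$
The first formula says that $1\le m\le B_k$ and $r=x\bmod m$. The second says that no positive $j\le x$ is divisible by all of $1,\ldots,B_k$, which means $x<\Lambda_k$. The third says that $xy\equiv z\pmod{\Lambda_k}$.

Put $\mathrm{Max}_k(z):=\mathrm{Small}_k(z)\wedge\mathrm{Cong}_k(0,0,z+1)$, and let $\mathrm{Mult}_k(x,y,z)$ be
$$\mathrm{Small}_k(z)\wedge\mathrm{Cong}_k(x,y,z)\wedge\forall j\le x\;\exists u\,\bigl(\mathrm{Cong}_k(j,y,u)\wedge\mathrm{Small}_k(u+y)\bigr).$$
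The last conjunct says that $(jy\bmod\Lambda_k)+y<\Lambda_k$ for all $j\le x$. By induction on $j$, this is equivalent to $(x+1)y<\Lambda_k$. Given this, the first two conjuncts say exactly that $z=xy$. ∎

We also need the standard arithmetization of computations, with a bound on the numbers involved.

**Lemma 11.** Every polynomial-time relation $R\subseteq\mathbb N^3$ is defined by a positive formula $\rho$ with additional atoms $u\cdot v=w$. Moreover, there is a polynomial $p'$ such that, for each tuple in $R$ of total bit length $m$, the formula $\rho$ remains true when multiplication is restricted to factors of at most $p'(m)$ bits.

*Proof.* We use Gödel's coding of sequences. Given $z_0,\ldots,z_{\ell-1}<Z$, put $b=\ell!\,Z$. The numbers $1+(j+1)b$ for $j<\ell$ are pairwise coprime and exceed $Z$. So there is $a<(1+\ell b)^\ell$ with
$$z_j=a\bmod(1+(j+1)b)\qquad(j<\ell).$$
This look-up relation has an existential positive definition with multiplication. Its witnesses have bit length polynomial in $\ell$ and $\log Z$.

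Take a polynomial-time one-tape machine for $R$ that reads its arguments $x_1,x_2,x_3$ on three tracks, least significant bit first. The formula $\rho$ guesses a number $T$ and a code for a $T\times T$ computation table. It also guesses codes for the sequences $\lfloor x_i/2^j\rfloor$, $j\le T$.

Using universal quantifiers bounded by $T$, it checks three things:

* each sequence starts at $x_i$, is halved and rounded down at each step, and ends at $0$;
* the first row of the table is the initial configuration for the input bits given by these sequences;
* each row follows from the previous one by the local transition rule, and the last row is accepting.

Each table or sequence entry is first obtained by an existentially quantified look-up, so multiplication occurs only positively. For a tuple in $R$, the number $T$ can be taken polynomial in $m$. All witnesses then have polynomially many bits. ∎

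### 7.3 The reduction

By padding, there is a 2EXPSPACE-hard set $L_0\subseteq\mathbb N$ decided by a deterministic machine $U$ that uses at most $B_k$ work cells on $k$-bit inputs, for $k\ge2$. Fix $L_0$ and $U$. The language
$$L=\{(x,z):U\text{ accepts }x\text{ using at most as many work cells as }z\text{ has bits}\}$$
is in PSPACE. Fix $\mathcal R$, $p$ and $f$ for $L$ by serializability. Put $W(x,z)=2^{p(m)}$, where $m$ is the length of the encoding of $(x,z)$. The following relations are decidable in polynomial time:
$$R_a(x,z,i)\iff i<W(x,z)\text{ and }f((x,z),i)=a\qquad(a\in\{0,1\}),$$
$$R_\#(x,z,i)\iff i=W(x,z).$$
Fix formulas $\rho_0,\rho_1,\rho_\#$ for them by Lemma 11.

Now let $x$ be an input with $k\ge2$ bits, and put $z=\Lambda_k-1$. By (2), $z$ has between $B_k$ and $B_k^2$ bits. Hence $x\in L_0$ iff $(x,z)\in L$.

For these $x$ and $z$, every true instance $R_a(x,z,i)$ has $i\le W(x,z)$, and so has bit length $B_k^{O(1)}$. The factors needed in Lemma 11 therefore have $B_k^{O(1)}$ bits. We have $B_{k+\kappa}=B_k^{2^\kappa}$. By (2), there is thus a constant $\kappa$, independent of $x$, such that $\mathrm{Mult}_{k+\kappa}$ covers all the products needed.

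Let $\rho'_a$ be $\rho_a$ with multiplication replaced by $\mathrm{Mult}_{k+\kappa}$. This replacement creates no new solutions, because $\rho_a$ is positive and $\mathrm{Mult}_{k+\kappa}$ is a subrelation of multiplication. So the positive formula
$$\theta_a(i):=\exists\hat x,\hat z\,\bigl(\hat x=x\wedge\mathrm{Max}_k(\hat z)\wedge\rho'_a(\hat x,\hat z,i)\bigr)$$
holds iff $R_a(x,z,i)$ does. The constant $x$ is defined by Horner's rule, reusing a fixed number of variables. The formulas $\theta_0,\theta_1,\theta_\#$ can be constructed in polynomial time, and they use a set of $d_0$ variable names that does not depend on $x$.

**The system.** Take the three VASS given by Lemma 9. Add a state $s$, labelled $\mathit{top}$, with a self-loop that increments the counter $i$. For each $a\in\{0,1,\#\}$, add an Eve state $s_a$ with an additional label $p_a$, and transitions $s\to s_a\to q_{\theta_a}$ that leave the counters unchanged. The result is a flat VASS of dimension $d_0$. At state $s$, the formula
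$$\mathrm{Test}_a=\Diamond(p_a\wedge\mathrm{Win})$$
holds iff $R_a(x,z,i)$ holds for the current value of $i$.

**The formula.** Fix a complete deterministic automaton for $\mathcal R$, with initial state $t_0$ and transitions $t\mapsto t\cdot a$. Let $\mathrm{End}_t$ be $\mathrm{Test}_\#$ if $t$ is accepting, and $\mathit{top}\wedge\neg\mathit{top}$ otherwise. Consider the least solution of the equations
$$Y_t=\mathrm{End}_t\vee\bigvee_{a\in\{0,1\}}\bigl(\mathrm{Test}_a\wedge\Diamond(\mathit{top}\wedge Y_{t\cdot a})\bigr).$$
By Bekić's principle, its component $Y_{t_0}$ is defined by a formula $\varphi_0$ that uses only least fixed points. This formula does not depend on $x$.

For each $i\le W(x,z)$, exactly one of the three tests holds at $s$. By downward induction on $i$, the formula $Y_t$ holds at $s$ with counter value $i$ iff the automaton accepts
$$f((x,z),i)\cdots f((x,z),W(x,z)-1)$$
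from state $t$. Hence $(s,\mathbf 0)\models\varphi_0$ iff $(x,z)\in L$, that is, iff $x\in L_0$. This completes the proof of Theorem 1. ∎

## 8. ETL: proof of Theorem 3

ETL has propositions, Boolean connectives, and a connective $\mathcal A(\varphi_1,\ldots,\varphi_m)$ for each finite automaton $\mathcal A$ over letters $a_1,\ldots,a_m$. This formula holds at position $i$ of a run if $\mathcal A$ accepts some word $a_{k_0}\cdots a_{k_{\ell-1}}$ such that $\varphi_{k_j}$ holds at $i+j$ for all $j<\ell$. The operators $\mathsf X$ and $\mathsf U$ are fixed instances. Model checking asks whether some run satisfies the formula.

Take a state labelled $p$ and an unlabelled state, each with a self-loop, and an edge from the first to the second. The runs from the first state are $\{p\}^\omega$ and $\{p\}^N\emptyset^\omega$ for $N\ge1$.

We reduce from the truth of a quantified Boolean formula $Q_nx_n\cdots Q_1x_1\,\psi$ with $n\ge1$. As in [11], we access large numbers through divisibility by small primes. Let $\pi_1,\ldots,\pi_n$ be the first $n$ primes, and put $P_j=\pi_1\cdots\pi_j$, with $P_0=1$.

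Let $\mathrm{Div}_m$ be the connective for $(a_1^m)^*a_2$ applied to $(p,\neg p)$. Put $Z_j=\bigwedge_{l\le j}\mathrm{Div}_{\pi_l}$, so that $Z_0$ is true. The formula $Z_n$ holds at position $0$ exactly on the runs $\{p\}^N\emptyset^\omega$ with $P_n\mid N$. Fix such a run. At each position $i\le P_n$, the formula $Z_j$ holds iff $P_j\mid i$.

Write a position $i<P_n$ in mixed radix as $\sum_j i_jP_{j-1}$, with $0\le i_j<\pi_j$. It encodes the assignment in which $x_j$ is true iff $i_j=\pi_j-1$. The formula
$$V_j=\mathsf X\bigl((\neg Z_{j-1})\;\mathsf U\;Z_j\bigr)$$
holds at $i$ iff the least multiple of $P_{j-1}$ greater than $i$ is a multiple of $P_j$. This happens iff $i_j=\pi_j-1$. So $V_j$ reads the value of $x_j$.

Next put
$$E_j\Phi=(\mathsf X\neg Z_j)\;\mathsf U\;(Z_{j-1}\wedge\Phi).$$
At a multiple $i<P_n$ of $P_j$, this says that $\Phi$ holds at $i+tP_{j-1}$ for some $0\le t<\pi_j$. These positions give $x_j$ both truth values and leave $x_{j+1},\ldots,x_n$ unchanged.

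Let $\Phi_0=\psi(V_1,\ldots,V_n)$. Let $\Phi_j=E_j\Phi_{j-1}$ if $Q_j=\exists$, and $\Phi_j=\neg E_j\neg\Phi_{j-1}$ otherwise. By induction on $j$, the formula $\Phi_j$ holds at a multiple $i<P_n$ of $P_j$ iff $Q_jx_j\cdots Q_1x_1\,\psi$ is true under the assignment encoded by $i$.

So some run satisfies $Z_n\wedge\Phi_n$ iff the quantified Boolean formula is true. Since $\pi_n=O(n^2)$, this ETL formula can be written in polynomial time, even without sharing subformulas. ∎
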